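# Stable isovariant maps and a counterexample to the isovariant Borsuk–Ulam conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wasserman conjectured that an isovariant map between representations of a compact Lie group without fixed vectors cannot lower dimension. We show that this fails for $\mathrm{SO}(3)$ and $\mathrm{SU}(2)$. We also prove a stable converse to the isovariant Borsuk–Ulam theorem for finite groups, which reduces the conjecture for a given finite group to a finite system of linear inequalities.

## 1. Introduction and statement of results

Let $V$ and $W$ be finite-dimensional real representations of a compact Lie group $G$. A continuous equivariant map $f:V\to W$ is *isovariant* if it preserves isotropy groups, that is, if $G_{f(v)}=G_v$ for all $v$. In 1991 Wasserman gave the following extension of the Borsuk–Ulam theorem.

**Theorem** (Wasserman [Wa]). *If $G$ is solvable and there is an isovariant map $V\to W$, then*
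$$\dim V-\dim V^G\le \dim W-\dim W^G. \tag{1}$$

He called $G$ a *Borsuk–Ulam group* if (1) holds whenever an isovariant map exists, and he proposed that solvability is irrelevant.

**Conjecture** ([Wa]). Every compact Lie group is a Borsuk–Ulam group.

Wasserman showed that the class of Borsuk–Ulam groups is closed under extensions and contains some finite simple groups. Nagasaki and Ushitaki [NU] added the groups $\mathrm{PSL}_2(q)$, and Sumi [Su] obtained further finite examples. In general, the best known statement is a weaker inequality.

**Theorem** (Nagasaki [N1]). *For every compact Lie group $G$ there is a constant $c>0$ such that $c\,(\dim V-\dim V^G)\le \dim W-\dim W^G$ whenever there is an isovariant map $V\to W$.*

One may take $c=4/5$ for $\mathrm{SO}(3)$, and estimates for other connected groups are given in [N3]. To our knowledge, the conjecture had not been decided for any nonabelian connected group, and no counterexample was known.

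The general idea of stabilizing comes from González-Álvaro's work on nonnegatively curved vector bundles [Go]. There, an existence problem is replaced by its stable version. The stable problem is solved by computing with virtual representations of an isotropy group and passing to the associated homogeneous bundles.

We stabilize isovariant maps by allowing multiples of $V$ and $W$ and an extra summand in the target. Homogeneous bundles then carry maps that are isovariant only for a subgroup $H$ to any open set lying over $G/H$. The $K$-theory computations of [Go] are replaced by a gluing lemma for these local maps. The extra summand does not grow with the multiple, so it cannot rescue inequality (1).

**Main Theorem.** *Let $G$ be a compact Lie group with a quotient isomorphic to $\mathrm{SO}(3)$, for example $\mathrm{SO}(3)$, $\mathrm{SU}(2)$, $\mathrm U(2)$ or $\mathrm{SO}(4)$. For every $r$ there are representations $V,W$ of $G$ and an isovariant map $V\to W$ such that*
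$$V^G=W^G=0\qquad\text{and}\qquad \dim V\ge\dim W+r.$$
*In particular, Wasserman's conjecture is false.*

Write $mV$ for the direct sum of $m$ copies of $V$. The proof rests on the following stable existence theorem.

**Theorem 1.1.** *Let $V,W$ be representations of $\mathrm{SO}(3)$. Suppose there is an $H$-isovariant map $V\to W$ for each of the three subgroups $H=\mathrm O(2)$, $S_4$, $A_5$. Then there is a representation $U$ such that, for every $m$, there is an $\mathrm{SO}(3)$-isovariant map $mV\to mW\oplus U$.*

For finite groups the method gives a converse to Wasserman's theorem. Unstable converses are known for certain solvable groups [N2]; the stable one holds for all finite groups.

**Theorem 1.2.** *Let $V,W$ be representations of a finite group $G$ such that the virtual character $\chi_W-\chi_V$ is rational-valued. The following are equivalent.*

*(a) For all subgroups $H\triangleleft K\le G$ with $[K:H]$ prime,*
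$$\dim V^H-\dim V^K\le\dim W^H-\dim W^K.$$

*(b) For every $\varepsilon>0$ there are $m\ge1$, a representation $U$ with $\dim U\le\varepsilon m$, and an isovariant map $mV\to mW\oplus U$.*

Let $\pi_H$ denote the permutation character of $G$ on $G/H$.

**Corollary 1.3.** *A finite group $G$ is a Borsuk–Ulam group if and only if $\pi_1-\pi_G$ is a nonnegative rational combination of the characters $\pi_H-\pi_K$, where $H\triangleleft K\le G$ and $[K:H]$ is prime.*

Sufficient conditions of this kind underlie the earlier positive results; the new part is necessity. We do not decide whether some finite group fails this test, and we do not treat simple Lie groups of higher rank.

Section 2 contains the gluing lemma and the proof of Theorem 1.1. Theorem 1.2 and its corollary are proved in Section 3. Section 4 constructs an isovariant map for $\mathrm O(2)$, from which the Main Theorem is deduced in Section 5.

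## 2. Isovariant maps and homogeneous bundles

Representations are real and orthogonal, subgroups are closed, and $S(V)$ is the unit sphere of $V$. Our reference for transformation groups is [Br].

### 2.1. Elementary properties

Write $V\preceq_G W$ if there is a $G$-isovariant map $V\to W$. We use the following facts, which are immediate from the definition.

- The relation is transitive and compatible with direct sums. It holds if $V$ is a subrepresentation of $W$.
- It passes to subgroups and pulls back along surjective homomorphisms. For representations of $G$, the relation $\preceq_H$ depends only on the conjugacy class of $H$ in $G$.
- The projection $V\oplus\mathbb R^t\to V$ is isovariant when $\mathbb R^t$ is trivial. Hence trivial summands may be added or removed on either side.
- If $H\triangleleft K\le G$ and $V\preceq_GW$, then $V^H\preceq_{K/H}W^H$.

### 2.2. Gluing maps of homogeneous bundles

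Let $V,W$ be representations of $G$, and let $f:V\to W$ be $H$-isovariant. Then $f$ induces a fibre-preserving $G$-map of homogeneous bundles $G\times_HV\to G\times_HW$. Both bundles are products, via $[g,v]\mapsto(gH,gv)$. In these trivializations the map on the fibre over $gH$ is
$$f^{gH}(v)=g\,f(g^{-1}v),$$
and it is isovariant for $gHg^{-1}$.

An *$(H_1,\dots,H_J)$-cover* of a $G$-space $Y$ is a cover by invariant open sets $O_1,\dots,O_J$, possibly empty, together with $G$-maps $q_j:O_j\to G/H_j$.

Gluing local maps with a partition of unity would ordinarily require $J$ copies of the target. We avoid this by letting different summands of $mV$ change from one local map to another at different places. This staggering device goes back to Kolmogorov and Ostrand [Os].

**Lemma 2.1.** *Let $V,W$ be representations of $G$ with $V\preceq_{H_j}W$ for $j=1,\dots,J$. Let $U_j$ be a representation of $G$ containing a vector $u_j$ with isotropy group $H_j$, and put $c=J(J-1)/2$. If $S(mV)$ has an $(H_1,\dots,H_J)$-cover, then*
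$$mV\preceq_G(m+c)W\oplus U_1\oplus\dots\oplus U_J .$$

*Proof.* Choose $H_j$-isovariant maps $f_j:V\to W$ and an invariant partition of unity $(\lambda_j)$ with $\operatorname{supp}\lambda_j\subset O_j$. Write points of $S(mV)$ as $x=(x_1,\dots,x_m)$. For $x\in O_j$ with $q_j(x)=gH_j$, set
$$u_j(x)=gu_j,\qquad w_{b,j}(x)=f_j^{gH_j}(x_b)\quad(1\le b\le m).$$
These are continuous equivariant functions on $O_j$. Define invariant functions
$$\mu_{b,j}=4^{bj}\lambda_j,\qquad \rho_{b,j}=\max\Big\{0,\ 2\mu_{b,j}-\max_i\mu_{b,i}\Big\}.$$
Call $(b,j)$ *active* at $x$ if $\rho_{b,j}(x)>0$. This implies $\lambda_j(x)>0$.

Fix $x$, and let $n_b$ be the number of $j$ for which $(b,j)$ is active. Then $n_b\ge1$. If $(b,i)$ and $(b,j)$ are both active and $i\ne j$, then
$$\tfrac12<4^{b(i-j)}\lambda_i(x)/\lambda_j(x)<2 .$$
For a given pair $\{i,j\}$ this holds for at most one $b$. Therefore
$$\sum_b(n_b-1)\le\sum_b\binom{n_b}{2}\le c,$$
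so at most $m+c$ pairs are active at $x$.

Choose distinct positive numbers $t_{b,j}$, and define
$$y_s(x)=\sum_{b,j}t_{b,j}^{\,s}\,\rho_{b,j}(x)\,w_{b,j}(x)\in W\qquad(0\le s<m+c),$$
$$F(x)=\big(y_0(x),\dots,y_{m+c-1}(x),\ \lambda_1(x)u_1(x),\dots,\lambda_J(x)u_J(x)\big).$$
Terms with index $j$ are extended by zero outside $O_j$. The map $F$ is continuous and equivariant.

Suppose that $\gamma\in G$ fixes $F(x)$. Then
$$\sum_{b,j}t_{b,j}^{\,s}\,\rho_{b,j}(x)\big(\gamma w_{b,j}(x)-w_{b,j}(x)\big)=0\qquad(0\le s<m+c).$$
At most $m+c$ pairs contribute. By the Vandermonde determinant, $\gamma$ fixes $w_{b,j}(x)$ for every active pair.

Given $b$, choose $j$ with $(b,j)$ active, and write $q_j(x)=gH_j$. Since $\lambda_j(x)>0$, the element $\gamma$ fixes $u_j(x)$, and so lies in $gH_jg^{-1}$. The map $f_j^{gH_j}$ is isovariant for this group, hence $\gamma x_b=x_b$. This holds for all $b$, so $\gamma x=x$.

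Thus $F$ is isovariant. Its radial extension $v\mapsto|v|F(v/|v|)$, with $0\mapsto0$, is the required map. ∎

### 2.3. Covers of bounded size

To use Lemma 2.1 we need covers whose size does not depend on $m$. They come from actions without fixed points. Related constructions show that the Borsuk–Ulam theorem fails for maps that are merely equivariant; see Bartsch [Ba].

**Theorem 2.2.** *(i) (Oliver [Ol]) The group $\mathrm{SO}(3)$ acts smoothly on a closed disk without fixed points.*

*(ii) (Edmonds–Lee [EL]) Every finite group whose order is not a prime power acts smoothly on a Euclidean space without fixed points.*

Here and below, $1$ counts as a prime power.

In both cases the contractible manifold $D$ has a finite cover, in the sense of §2.2, by *proper* subgroups. In case (i) this follows from the slice theorem and compactness.

In case (ii), triangulate $D$ equivariantly. In the barycentric subdivision, the open stars of the barycentres of the $i$-simplices are disjoint. For each $i$ and each conjugacy class $(H)$, take the union of those stars whose barycentre has isotropy group in $(H)$. This union maps equivariantly to the orbit of type $H$, and there are finitely many such unions.

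**Lemma 2.3.** *Assume one of the following:*

*(i) $G=\mathrm{SO}(3)$ and $V^G=0$;*

*(ii) $G$ is finite and $V^L=0$ for every normal subgroup $L$ of prime power index.*

*Then there are proper subgroups $H_1,\dots,H_J$ of $G$ such that $S(mV)$ has an $(H_1,\dots,H_J)$-cover for every $m$.*

*Proof.* The isotropy group of a point of $mV$ is the pointwise stabilizer of the span of its components. It therefore occurs already in $(\dim V)V$. So only finitely many orbit types $(L)$ occur in all the spheres $Y=S(mV)$ together.

The set $Y_{(L)}$ of points of type $(L)$ is an invariant submanifold, and it is an equivariant retract of an invariant open neighbourhood. It suffices to cover each $Y_{(L)}$ using a list of proper subgroups that is independent of $m$.

If $L$ is not normal, we use the single $G$-map $Y_{(L)}\to G/N_G(L)$ that sends a point with isotropy group $gLg^{-1}$ to $gN_G(L)$.

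If $L$ is normal, then $Q=G/L$ acts freely on $Y_{(L)}$, and $V^L\neq0$. By hypothesis, $Q$ is either $\mathrm{SO}(3)$ or a finite group whose order is not a prime power. Let $D$ be a $Q$-manifold as in Theorem 2.2. The bundle
$$Y_{(L)}\times_QD\to Y_{(L)}/Q$$
has contractible fibre, and hence a section. This section is a $Q$-map $Y_{(L)}\to D$, along which we pull back a fixed finite cover of $D$. ∎

**Proposition 2.4.** *Let $G$ and $V$ be as in Lemma 2.3. If $V\preceq_HW$ for every proper subgroup $H$, then there is a representation $U$ with $mV\preceq_GmW\oplus U$ for all $m$.*

*Proof.* Take $H_1,\dots,H_J$ from Lemma 2.3. Every closed subgroup is the isotropy group of a vector in some representation [Br, Chapter 0]. So Lemma 2.1 applies, with $U=cW\oplus U_1\oplus\dots\oplus U_J$. ∎

*Proof of Theorem 1.1.* We may discard $V^G$. Every proper subgroup of $\mathrm{SO}(3)$ is conjugate into $\mathrm O(2)$, the octahedral group $S_4$ or the icosahedral group $A_5$. Now apply Proposition 2.4. ∎

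## 3. Proof of Theorem 1.2

We need the following form of the Ritter–Segal theorem.

**Theorem 3.1** (Bouc [Bo]). *Let $P$ be a finite $p$-group. Every nontrivial irreducible $\mathbb QP$-module has character $\pi_H-\pi_K$ for some subgroups $H<K\le P$ with $[K:H]=p$.*

Put $\xi=\chi_W-\chi_V$. By Frobenius reciprocity, condition (a) says that $\langle\xi,\pi_H-\pi_K\rangle\ge0$ for all the pairs in question.

*(b) implies (a).* Take $H$-fixed points and apply Wasserman's theorem to the cyclic group $K/H$. This gives $m\langle\xi,\pi_H-\pi_K\rangle\ge-\varepsilon m$. Let $\varepsilon\to0$.

*(a) implies (b).* We use induction on $|G|$. By §2.1 we may remove common summands and trivial summands. So assume that $V^G=0$ and that $V$ and $W$ have no irreducible constituent in common. There is nothing to prove if $V=0$.

We claim that $V$ satisfies hypothesis (ii) of Lemma 2.3. Otherwise $V\otimes\mathbb C$ has a nontrivial irreducible constituent $\varphi$ that factors through a $p$-group, and $\langle\xi,\varphi\rangle<0$. Since $\xi$ is rational-valued, the same inequality holds for every Galois conjugate of $\varphi$. Hence $\langle\xi,\Phi\rangle<0$, where $\Phi$ is the character of the irreducible rational representation containing $\varphi$. By Theorem 3.1, $\Phi=\pi_H-\pi_K$ with $H\triangleleft K$ of index $p$. This contradicts (a).

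Fix $\eta>0$. By induction, and after passing to a common multiple, there is an $n$ with the following property. For every proper subgroup $H$ there is an $H$-representation $U_H$ with
$$\dim U_H\le\eta n\qquad\text{and}\qquad nV\preceq_HnW\oplus U_H.$$
Put $U'=\bigoplus_H\operatorname{Ind}_H^GU_H$. Then $\dim U'\le\kappa\eta n$, where $\kappa=\sum_H[G:H]$.

Proposition 2.4, applied to $nV$ and $nW\oplus U'$, gives a representation $U''$ such that
$$mnV\preceq_GmnW\oplus mU'\oplus U''\qquad\text{for all }m.$$
For large $m$ we have $\dim(mU'\oplus U'')\le2\kappa\eta\,mn$. Taking $\eta=\varepsilon/2\kappa$ proves (b). ∎

*Proof of Corollary 1.3.* Inequality (1) reads $\langle\xi,\pi_1-\pi_G\rangle\ge0$. An isovariant map gives $\langle\xi,\pi_H-\pi_K\rangle\ge0$ whenever $H\triangleleft K$ has prime index. So the condition is sufficient.

Suppose that it fails. Apply Farkas' lemma in the rational span of the permutation characters. After clearing denominators, we obtain permutation representations $V,W$ that satisfy (a) and have $\langle\xi,\pi_1-\pi_G\rangle\le-1$. The map provided by (b) for $\varepsilon=1/2$ violates (1). ∎

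## 4. The group $\mathrm O(2)$

### 4.1. Representations of $\mathrm O(2)$

Let $\sigma$ be the determinant representation. For $k\ge1$, let $\Lambda_k$ be the plane $\mathbb C$, on which the rotation through $\theta$ acts by $e^{ik\theta}$ and a fixed reflection acts by complex conjugation. Then
$$S(\sigma)=\mathrm O(2)/\mathrm{SO}(2),\qquad S(\Lambda_k)=\mathrm O(2)/D_k,$$
where $D_k$ is dihedral of order $2k$. The power map $w\mapsto w^d$ is an equivariant map $\Lambda_k\to\Lambda_{kd}$.

### 4.2. A cover with four sets

Lemma 2.3 does not apply to $\mathrm O(2)$. We can still bound the number of sets in a cover, provided that one of the subgroups is allowed to grow.

**Lemma 4.1.** *For every $n\ge2$ there is a positive multiple $k$ of $60$ such that $S(n\Lambda_1)$ has a $(D_k,D_k,\mathrm{SO}(2),\mathrm{SO}(2))$-cover.*

*Proof.* The map $Q(z)=z_1^2+\dots+z_n^2$ from $S(n\Lambda_1)$ to $\Lambda_2$ is equivariant. On its zero set $Z$, the vectors $\operatorname{Re}z$ and $\operatorname{Im}z$ are orthogonal and of equal length. So $\mathrm O(2)$ acts freely on $Z$, and $B=Z/\mathrm O(2)$ is the Grassmannian of planes in $\mathbb R^n$. Consider the $S^3$-bundles
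$$E_k=Z\times_{\mathrm O(2)}S(2\sigma\oplus\Lambda_k)\longrightarrow B .$$
After normalization, $(t,w)\mapsto(t,w^d)$ defines a fibre-preserving map $P_d:E_k\to E_{kd}$ of degree $d$ on each fibre. Since $S^3$ is a group, a self-map of degree $d$ acts on every $\pi_i(S^3)$ as multiplication by $d$.

We construct a section skeleton by skeleton, enlarging $k$ as we go. The primary obstruction for $E_{60}$ is the Euler class $e\in H^4(B;\mathbb Z^{w})$, with coefficients twisted by the orientation character. Multiplication by $-1$ on one copy of $\sigma$ is a bundle automorphism that reverses the orientation of the fibres. Hence $2e=0$. By naturality under $P_2$, the primary obstruction for $E_{120}$ vanishes, so $E_{120}$ has a section over the $4$-skeleton.

Suppose that $E_k$ has a section over the $i$-skeleton, where $i\ge4$. The obstruction to extending it over an $(i+1)$-cell lies in $\pi_i(S^3)$, which is finite by Serre's theorem. Let $d$ be the order of this group. Composing the section with $P_d$ kills all these obstructions, so $E_{kd}$ has a section over the $(i+1)$-skeleton.

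After finitely many steps we obtain a multiple $k$ of $60$ and an equivariant map $Z\to S(2\sigma\oplus\Lambda_k)$. By the Tietze–Gleason theorem [Br, Chapter I], it extends to an equivariant map
$$(s_1,s_2,s_3):S(n\Lambda_1)\to\sigma\oplus\sigma\oplus\Lambda_k.$$
The four maps $Q^{k/2},s_3,s_1,s_2$ take values in $\Lambda_k,\Lambda_k,\sigma,\sigma$ respectively, and they have no common zero. Normalizing each on the set where it is nonzero gives the cover. ∎

### 4.3. Trading three planes for four

From now on, $k$ is the integer given by Lemma 4.1 for $n=159$, and
$$p_i=ik+1\qquad(i=1,2,3,4).$$
These numbers are odd. They are also pairwise coprime. Indeed, a prime dividing both $p_i$ and $p_j$, with $i<j$, cannot divide $k$. It must then divide $j-i\le3$, which is impossible because $6\mid k$.

**Proposition 4.2.** *There is an $\mathrm O(2)$-isovariant map*
$$159\,\Lambda_1\longrightarrow 59\,(\Lambda_{p_1}\oplus\Lambda_{p_2}\oplus\Lambda_{p_3}\oplus\Lambda_{p_4})\oplus2\Lambda_k\oplus2\sigma .$$

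*Proof.* Put $V_0=3\Lambda_1$ and $W_0=\bigoplus_i\Lambda_{p_i}$. Since $p_i\equiv1\pmod k$, the restrictions of $\Lambda_{p_i}$ and $\Lambda_1$ to $D_k$ are isomorphic. Hence $V_0\preceq_{D_k}W_0$.

For $\mathrm{SO}(2)$ we use power maps, as is customary for abelian groups (compare [N2]):
$$(z_1,z_2,z_3)\longmapsto\big(z_1^{p_1},\,z_2^{p_2},\,z_3^{p_3},\,(z_1+z_2+z_3)^{p_4}\big).$$
If $z\ne0$, then at least two coordinates of the image are nonzero. The $p_i$ are pairwise coprime, so the image has trivial isotropy group in $\mathrm{SO}(2)$. Hence $V_0\preceq_{\mathrm{SO}(2)}W_0$.

Now apply Lemma 2.1 to the cover of $S(53V_0)=S(159\Lambda_1)$ given by Lemma 4.1. Here $m=53$, $J=4$ and $c=6$, and the representations $U_j$ are $\Lambda_k,\Lambda_k,\sigma,\sigma$. ∎

## 5. The group $\mathrm{SO}(3)$

### 5.1. Representations of $\mathrm{SO}(3)$

Let $R_l$ be the irreducible representation of dimension $2l+1$, realized on the harmonic polynomials of degree $l$. Its character at a rotation through $\theta$ is
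$$\chi_l(\theta)=1+2\cos\theta+\dots+2\cos l\theta.$$
Its restriction to $\mathrm O(2)$ is
$$R_l|_{\mathrm O(2)}=\sigma^{\otimes l}\oplus\Lambda_1\oplus\dots\oplus\Lambda_l. \tag{2}$$

Thus the virtual representation $R_l-R_{l-1}$ has dimension two and supplies the plane $\Lambda_l$. On the other hand, the plane $\Lambda_1$ comes from $R_1$, which has dimension three. Trading three copies of $\Lambda_1$ for four other planes therefore replaces nine dimensions by eight. This is the source of the counterexample.

With $k$ and $p_i$ as in §4.3, define
$$V=159R_1\oplus2R_{k-1}\oplus59\bigoplus_{i=1}^4R_{p_i-1},\qquad
W=2R_k\oplus59\bigoplus_{i=1}^4R_{p_i}.$$
Neither representation has a nonzero fixed vector, and
$$\dim V-\dim W=159\cdot3-2\cdot2-59\cdot4\cdot2=1. \tag{3}$$

### 5.2. Proof of the Main Theorem

**Proposition 5.1.** *We have $V\preceq_HW$ for $H=\mathrm O(2)$, $S_4$ and $A_5$.*

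*Proof.* Let $H=\mathrm O(2)$, and put
$$E=2(\Lambda_1\oplus\dots\oplus\Lambda_{k-1})\oplus59\bigoplus_i(\Lambda_1\oplus\dots\oplus\Lambda_{p_i-1}).$$
Since $k$ is even and the $p_i$ are odd, formula (2) gives
$$V|_H=E\oplus159\Lambda_1\oplus161\sigma\oplus\mathbb R^{236},$$
$$W|_H=E\oplus59\bigoplus_i\Lambda_{p_i}\oplus2\Lambda_k\oplus236\sigma\oplus\mathbb R^2.$$
Discard the trivial summands. Use the identity on $E\oplus161\sigma$ and the map of Proposition 4.2 on $159\Lambda_1$. The latter needs two further copies of $\sigma$ in the target, and $75$ are available. Hence $V\preceq_HW$.

Now let $H=S_4$ or $A_5$. Every element of $H$ is a rotation through an angle $\theta$ with $60\theta\in2\pi\mathbb Z$. So $\cos k\theta=1$ and $\cos p_i\theta=\cos\theta$. It follows that on $H$,
$$\chi_W-\chi_V=4+236\cdot2\cos\theta-159(1+2\cos\theta)=77\chi_1-232.$$
Therefore $W\oplus\mathbb R^{232}\cong V\oplus77R_1$ as representations of $H$, and again $V\preceq_HW$. ∎

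By Proposition 5.1 and Theorem 1.1, there is a representation $U$ of $\mathrm{SO}(3)$ with an isovariant map
$$mV\longrightarrow mW\oplus U$$
for every $m$. We may remove the trivial summands of $U$, so that neither side has a nonzero fixed vector. By (3), the dimension of the source exceeds that of the target by $m-\dim U$, which is at least $r$ for large $m$.

This proves the Main Theorem for $\mathrm{SO}(3)$. Pulling back along a surjection $G\to\mathrm{SO}(3)$ gives the general case. ∎
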